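\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\bla}{{\boldsymbol\lambda}}
\newcommand{\bth}{{\boldsymbol\theta}}
\newcommand{\bTh}{{\boldsymbol\Theta}}
\newcommand{\hmu}{\hat{\boldsymbol\mu}}
\newcommand{\Alt}{\mathrm{Alt}}

\title{\textbf{Best Markovian Arm Identification\\ up to an Additive Constant}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to an additive constant, the sample complexity of best arm identification when the arms are Markov chains from a one-parameter exponential family and only their rewards are observed. With $L=\log(1/\delta)$, it was known to lie asymptotically between $T^*L$ and $4T^*L$, under structural conditions on the generator of the family. For every irreducible generator, we show that a version of Track-and-Stop uses at most $T^*(L+\frac12\log L)+O(1)$ samples in expectation on every instance. No strategy improves on this by an amount tending to infinity, except on a null set of instances. For arbitrary families of irreducible chains with a common zero pattern and positive initial distributions, we find the exact leading constant. It equals $T^*$ when the states are observed, and can be larger by any factor when they are hidden.
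\end{abstract}

\section{Introduction}

A learner faces $K$ independent Markov chains, called arms, whose transition matrices are unknown. Pulling an arm moves its chain one step and reveals a reward, which is a function of the new state. The other chains do not move. The learner must name the arm with the largest stationary mean reward, and may be wrong with probability at most $\delta$. We ask how many pulls this takes. Throughout, $\delta\le 1/e$ and $L=\log(1/\delta)$.

\subsection{Contributions}

\citet{M19} proved that $(1-o(1))T^*L$ pulls are needed in expectation, where $T^*$ depends on the instance. For exponential families whose generator satisfies four conditions on the states of extreme reward, he gave an asymptotic upper bound of $4\alpha T^*L$, with a parameter $\alpha>1$.

We remove the factor $4\alpha$ and the four conditions, and we find the second-order term. For a strategy that may be tuned to the instance $\bmu$ but must be correct on all instances,
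\[
\inf_{\text{strategies}}\E_\bmu[\tau]=T^*(\bmu)L+O(1).
\]
Without such tuning, a single strategy achieves
\begin{equation}\label{eq:main}
\E_\bmu[\tau]\le T^*(\bmu)\Big(\log\frac1\delta+\frac12\log\log\frac1\delta\Big)+O(1)
\quad\text{for every }\bmu,
\end{equation}
and only the $O(1)$ term can be improved, outside a null set of instances (Theorems~\ref{thm:lower} and~\ref{thm:upper}). The coefficient $\frac12$ does not depend on $K$, and there is no term of order $\sqrt L$. To our knowledge this is new even for IID Bernoulli arms, which are a special case. We do not optimize the additive constants.

We then drop the exponential family assumption. Theorems~\ref{thm:genlower} and~\ref{thm:genupper} give the exact leading constant for general families, with no compactness or smoothness assumption. At this level of generality our results are first order only.

\subsection{Related Work}

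For IID arms, the constant $T^*$ and the Track-and-Stop strategy are due to \citet{GK16}. \citet{KK21} sharpened the stopping thresholds. The nonasymptotic analyses of \citet{DKM19} and \citet{PBC25} leave remainders of order at least $\sqrt L$. \citet{DS26} recently found the leading constant for very general models with independent observations, using tests on blocks of samples. Our result on general families is an analogue for dependent observations on a finite alphabet.

Exponential families of stochastic matrices go back to \citet{Mi61}. \citet{M20} proved Chernoff bounds for them under irreducibility alone, in a study of regret. \citet{KTMT24} obtained matching first-order bounds for restless arms with observed states. \citet{S26} test a single fully observed chain. They prove a first-order upper bound and, through the Poisson equation, a lower bound with a constant remainder. Theorem~\ref{thm:lower}(a) uses the same device. The use of subadditivity for hidden Markov likelihoods follows \citet{Le92}.

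The term $\frac12\log L$ is classical for one IID stream and a simple null hypothesis \citep{PS75,Po78}. With a choice of experiments, second-order theory for finitely many hypotheses was developed by \citet{Ke84} and \citet{LL86}. Our lower bound combines a volume argument in the style of \citet{Ri86} with a mixture estimate in the style of \citet{CB90}. Our analysis of the stopping time follows the plan of nonlinear renewal theory \citep{Wo82}.

\section{Problem Formulation}

\subsection{Families of Markov Chains}

Fix a finite set $S$ and a reward function $f:S\to\R$. A \emph{family} is a collection $(q_\theta,P_\theta)_{\theta\in\Theta}$ of initial distributions and transition matrices on $S$, in which the $P_\theta$ are irreducible and have the same zero entries. The index set $\Theta$ is arbitrary. Let $\pi_\theta$ be the stationary distribution and $\mu(\theta)=\sum_x\pi_\theta(x)f(x)$. We assume that $\mu$ is not constant, since otherwise no instance has a best arm. The divergence rate between two chains is
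\[
D(\theta\|\lambda)=\sum_{x,y}\pi_\theta(x)P_\theta(x,y)\log\frac{P_\theta(x,y)}{P_\lambda(x,y)}.
\]
We write $D_f(\theta\|\lambda)$ for the divergence rate between the two stationary \emph{reward} processes. It exists by Appendix~\ref{app:gen}, and $D_f\le D$ by data processing.

The \emph{exponential family} generated by an irreducible stochastic matrix $P$ has $\Theta=\R$ and
\begin{equation}\label{eq:exp}
P_\theta(x,y)=P(x,y)\,e^{\theta f(y)-A(\theta)}\,\frac{v_\theta(y)}{v_\theta(x)}.
\end{equation}
Here $e^{A(\theta)}$ is the Perron--Frobenius eigenvalue of the matrix $[P(x,y)e^{\theta f(y)}]$, and $v_\theta$ is its right eigenvector with entries summing to one. Nothing else is assumed about $P$; it may be periodic.

\subsection{Identification with Fixed Confidence}

There are $K\ge2$ arms. Under $\bth\in\Theta^K$, arm $i$ is a chain $(X^i_n)_{n\ge0}$ with parameter $\theta_i$ and rewards $Y^i_n=f(X^i_n)$. Let $\bTh$ be the set of $\bth$ with a unique arm $a^*(\bth)$ of largest mean, and let $\Alt(\bth)=\{\bla\in\bTh:a^*(\bla)\ne a^*(\bth)\}$.

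The rewards $Y_0^i$ are shown for free, and the $n$th pull of arm $i$ reveals $Y^i_n$. Charging for the initial rewards, as \citet{M19} does, changes sample complexities by at most $K$. After $t$ pulls, $N_i(t)$ is the number of pulls of arm $i$ and $\hat\mu_i(t)$ is the average of $Y^i_1,\dots,Y^i_{N_i(t)}$.

A strategy consists of a sampling rule, a stopping time $\tau$ and a decision $\hat a$. All three depend only on the observed rewards and on independent randomness. The strategy is \emph{$\delta$-correct} if $\P_\bla(\tau<\infty,\hat a\ne a^*(\bla))\le\delta$ for all $\bla\in\bTh$. It is \emph{$\delta$-PC} if moreover $\E_\bla[\tau]<\infty$ for all $\bla\in\bTh$. With $\Sigma_K$ the probability simplex, put
\[
T^*(\bth)^{-1}=\sup_{w\in\Sigma_K}\ \inf_{\bla\in\Alt(\bth)}\ \sum_iw_iD(\theta_i\|\lambda_i),
\]
and define $T_f(\bth)\in[T^*(\bth),\infty]$ by the same formula with $D_f$ in place of $D$.

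In an exponential family, $\mu$ is a bijection from $\R$ onto a bounded open interval $\cM$ (Lemma~\ref{lem:fam}). There we index instances by their means $\bmu\in\cM^K$. We let $\Omega_a$ be the set of $\bmu$ whose unique best arm is $a$, and $\Omega=\bigcup_a\Omega_a$. A \emph{box} is a product of $K$ compact intervals of positive length. We write $|\cdot|$ for the Euclidean norm, and $C,c$ for positive constants that may change from line to line and never depend on $\delta$.

\section{Lower Bounds on the Sample Complexity}

For exponential families we need a mild condition on the initial distributions:
\begin{equation}\label{eq:Q}
\text{the $q_\theta$ have a common support $S_0$, and }\inf_{|\theta|\le r}\min_{x\in S_0}q_\theta(x)>0\text{ for all }r.
\end{equation}
It holds for a fixed initial distribution and for stationary starts. Our upper bounds do not use it.

\begin{theorem}\label{thm:lower}
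Consider an exponential family satisfying~\eqref{eq:Q} and a box $B\subset\Omega_a$. There is a constant $C$, depending only on the family and on $B$, such that every $\delta$-PC strategy has the following properties.
\begin{enumerate}
\item[(a)] $\E_\bmu[\tau]\ge T^*(\bmu)L-C$ for all $\bmu\in B$.
\item[(b)] For every $x\ge0$, the set of $\bmu\in B$ with $\E_\bmu[\tau]\le T^*(\bmu)(L+\frac12\log L-x)$ has outer Lebesgue measure at most $Ce^{-x}$.
\end{enumerate}
Consequently, for any choice of $\delta$-PC strategies with stopping times $\tau_\delta$, almost every $\bmu\in\Omega$ satisfies
\[
\limsup_{\delta\to0}\Big\{\E_\bmu[\tau_\delta]-T^*(\bmu)\big(L+\tfrac12\log L\big)\Big\}>-\infty .
\]
\end{theorem}

The proof is in Appendix~\ref{app:lower}. An exceptional set is unavoidable, by Theorem~\ref{thm:upper}(b). In a general family the hidden states may carry information that the rewards do not, and the leading constant changes.

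\begin{theorem}\label{thm:genlower}
In any family whose initial distributions are positive, any $\delta$-correct strategies satisfy $\liminf_{\delta\to0}\E_\bth[\tau_\delta]/L\ge T_f(\bth)$ for all $\bth\in\bTh$.
\end{theorem}

The proof is in Appendix~\ref{app:gen}. For an example, let each state consist of $r$ fresh Bernoulli$(\theta)$ bits and let $f$ be the first bit. Then $T_f=rT^*$.

\section{Exponential Families of Markov Chains}

\subsection{Basic Properties and Optimal Weights}

Martingales below refer to the filtration generated by the pulls and by the hidden states visited so far. The next two lemmas are proved in Appendix~\ref{app:fam}.

\begin{lemma}\label{lem:fam}
\begin{enumerate}
\item[(a)] $A$ and $v_\theta$ are analytic, $\dot A=\mu$ and $\ddot A>0$. Hence $\mu$ has an analytic inverse $\theta(\cdot):\cM\to\R$. The divergence rate between the chains with means $x$ and $y$ is
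\[
d(x,y)=(\theta(x)-\theta(y))x-A(\theta(x))+A(\theta(y)).
\]
\item[(b)] $|\log(v_\theta(y)/v_\theta(x))|\le C(1+|\theta|)$ for all $\theta\in\R$ and $x,y\in S$.
\item[(c)] For each compact $I\subset\cM$ there is $C$ such that $(x-y)^2\le Cd(x,y)$ and $|\theta(y)|\le C(1+d(x,y))$ for all $x\in I$ and $y\in\cM$.
\item[(d)] Under $\P_\bmu$ and any sampling rule, there is an $\R^K$-valued martingale $M(t)$ with $M(0)=0$, increments bounded by $C$, and
$|N_i(t)(\hat\mu_i(t)-\mu_i)-M_i(t)|\le C$.
The constant is uniform over compact sets of $\bmu$.
\end{enumerate}
\end{lemma}

For $\bnu,\bla\in\cM^K$, let $\Lambda_t(\bnu,\bla)$ be the log-likelihood ratio of $\bnu$ to $\bla$ for the first $t$ hidden transitions. Then $e^{\Lambda_t(\bnu,\bla)}$ is a mean-one martingale under $\P_\bla$. The eigenvectors in~\eqref{eq:exp} telescope, so part (b) gives
\begin{equation}\label{eq:llr}
\begin{aligned}
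\Lambda_t(\bnu,\bla)={}&\sum_iN_i(t)\big[d(\nu_i,\lambda_i)+(\theta(\nu_i)-\theta(\lambda_i))(\hat\mu_i(t)-\nu_i)\big]\\
&+O\Big(\sum_i\big(1+|\theta(\nu_i)|+|\theta(\lambda_i)|\big)\Big).
\end{aligned}
\end{equation}
If $\hat\mu_i\in\cM$, the square bracket equals $d(\hat\mu_i,\lambda_i)-d(\hat\mu_i,\nu_i)$.

For $\bmu\in\Omega_a$, $b\ne a$ and $w\in\R_{\ge0}^K$, let
\[
g_b(\bmu,w)=\min_{x\in[\mu_b,\mu_a]}\{w_ad(\mu_a,x)+w_bd(\mu_b,x)\}.
\]
Since $\partial_yd(x,y)=\theta'(y)(y-x)$, the minimum is attained at the \emph{pooled mean} $\bar x=(w_a\mu_a+w_b\mu_b)/(w_a+w_b)$. If $w_a=w_b=0$ we take $\bar x=\mu_a$. The next lemma is the Markovian form of results of \citet{GK16}, with analyticity added.

\begin{lemma}\label{lem:w}
Let $\bmu\in\Omega_a$ and $b\ne a$.
\begin{enumerate}
\item[(a)] If $\lambda_a\le\lambda_b$, then
\[
w_ad(\mu_a,\lambda_a)+w_bd(\mu_b,\lambda_b)\ge g_b(\bmu,w)+w_ad(\bar x,\lambda_a)+w_bd(\bar x,\lambda_b).
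\]
\item[(b)] $G(\bmu):=1/T^*(\bmu)=\max_{w\in\Sigma_K}\min_{i\ne a}g_i(\bmu,w)$. The maximizer $w^*(\bmu)$ is unique and positive, and $g_b(\bmu,w^*(\bmu))=G(\bmu)>0$. Both $w^*$ and $G$ are analytic on $\Omega_a$.
\item[(c)] Let $m_b(\bmu)$ be the pooled mean for the weights $w^*(\bmu)$, and let $\partial_b=\partial/\partial\mu_b$. Then $\partial_b^km_b(\bmu)\ne0$ for some $k\ge1$.
\end{enumerate}
\end{lemma}

\subsection{Concentration at Balanced Times}

When $\hmu(t)\in\Omega_a$, the evidence that $a$ is better than $b$ is measured by
\[
Z_b(t)=g_b(\hmu(t),N(t)).
\]
Call a time $t$ \emph{balanced} if every arm has been pulled, $\hmu(t)\in\Omega$, and $|N(t)-t\,w^*(\hmu(t))|\le\sqrt t$.

A \emph{chart} is a tuple $(a,b,B,F)$, where $b\ne a$, $B\subset\Omega_a$ is a box with rational corners, and one of the following holds:
\begin{itemize}
\item $\partial_bm_b$ has no zero on $B$, and $F=0$;
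\item for some $k\ge2$, $\partial_b^km_b$ has no zero on $B$, and $F=\partial_b^{k-1}m_b$.
\end{itemize}
There are countably many charts. Taking the least $k$ in Lemma~\ref{lem:w}(c) shows that
\begin{equation}\label{eq:cover}
\text{for all $\bmu\in\Omega_a$ and $b\ne a$, some chart $(a,b,B,F)$ has $\bmu\in\operatorname{int}B$ and $F(\bmu)=0$.}
\end{equation}
Charts of the second kind are needed only on a null set of instances.

\begin{theorem}\label{thm:conc}
\begin{enumerate}
\item[(a)] For each chart $(a,b,B,F)$ there is a constant $C$, depending only on $P$, $f$ and the chart, with the following property. For every sampling rule, all initial distributions, all $\bla\in\cM^K$ with $\lambda_a\le\lambda_b$, all $n\ge1$ and all $z\in\R$,
\[
\P_\bla\big(\exists\text{ balanced }t\in[n,2n):\ \hmu(t)\in B,\ Z_b(t)\ge z+tF(\hmu(t))^2\big)\le C\sqrt n\,e^{-z}.
\]
\item[(b)] If instead $B\subset\Omega_a$ is any box and $F(\bnu)=|\bnu-\bmu^0|$ for a fixed $\bmu^0$, the same probability is at most $Ce^{-z}$.
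\end{enumerate}
\end{theorem}

A union bound over $\hmu(t)$ at resolution $n^{-1/2}$ would cost a factor $n^{K/2}$. At a balanced time, however, $\hmu(t)$ determines its nearest alternative up to $O(n^{-1/2})$. For that alternative to be close to $\bla$ imposes $K-1$ constraints, which leaves the factor $\sqrt n$. The proof is in Appendix~\ref{app:conc}.

\section{Upper Bounds on the Sample Complexity}

We describe the strategy for exponential families, which we call \emph{balanced Track-and-Stop}.

\subsection{Sampling Rule: Direct Tracking}

We use the direct tracking rule of \citet{GK16}. If $\min_iN_i(t)\le\sqrt t$ or $\hmu(t)\notin\Omega$, pull number $t+1$ is \emph{forced} and goes to an arm with the smallest $N_i(t)$. Otherwise it goes to an arm maximizing $t\,w_i^*(\hmu(t))-N_i(t)$.

\subsection{Stopping Rule: Local Thresholds}

Enumerate the charts as $(a_j,b_j,B_j,F_j)$, $j\ge1$. Let $C_j$ be the constant of Theorem~\ref{thm:conc}(a), and let $D_j$ be the maximum of $g_{b_j}$ on $B_j\times\Sigma_K$. Put $H_j=\log(1+7\cdot2^jC_j\sqrt{D_j})$ and
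\[
\beta_j(t)=L+\tfrac12\log L+\log(t/L)+H_j+tF_j(\hmu(t))^2 .
\]
Chart $j$ \emph{accepts} at time $t$ if $t\ge j$, $t$ is balanced, $\hmu(t)\in B_j$ and $Z_{b_j}(t)\ge\beta_j(t)$. We stop at the first time $t$ at which there is an arm $a$ such that, for every $b\ne a$, some chart with $(a_j,b_j)=(a,b)$ accepts.

\subsection{Decision Rule: Largest Sample Mean}

We output this arm $a$. It has the largest sample mean, since $\hmu(\tau)\in\Omega_a$. The whole strategy depends only on $P$, $f$, $K$ and $\delta$.

\subsection{Sample Complexity Analysis}

\begin{theorem}\label{thm:upper}
Consider the exponential family generated by any irreducible $P$, with arbitrary initial distributions.
\begin{enumerate}
\item[(a)] Balanced Track-and-Stop is $\delta$-PC. For every $\bmu\in\Omega$ there is $C(\bmu)<\infty$ such that, for all $\delta\le1/e$,
\[
\E_\bmu[\tau]\le T^*(\bmu)\big(L+\tfrac12\log L\big)+C(\bmu).
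\]
\item[(b)] For every $\bmu^0\in\Omega$ there are $\delta$-PC strategies with $\E_{\bmu^0}[\tau]\le T^*(\bmu^0)L+C(\bmu^0)$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:upper}. Parts (a) and (b) match parts (b) and (a) of Theorem~\ref{thm:lower}, respectively. For general families a different strategy, given in Appendix~\ref{app:gen}, matches Theorem~\ref{thm:genlower}.

\begin{theorem}\label{thm:genupper}
In any family there are $\delta$-correct strategies such that, at every $\bth\in\bTh$ with $T_f(\bth)<\infty$, we have $\E_\bth[\tau_\delta]<\infty$ and $\limsup_{\delta\to0}\E_\bth[\tau_\delta]/L\le T_f(\bth)$. If $f$ is injective, then $T_f=T^*<\infty$ on $\bTh$, so these strategies are $\delta$-PC and attain $T^*$.
\end{theorem}

\begin{thebibliography}{99}\small
\bibitem[Clarke and Barron(1990)]{CB90} B. S. Clarke and A. R. Barron. Information-theoretic asymptotics of Bayes methods. \emph{IEEE Trans. Inform. Theory} 36, 1990.
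\bibitem[Degenne et al.(2019)]{DKM19} R. Degenne, W. M. Koolen and P. M\'enard. Non-asymptotic pure exploration by solving games. \emph{NeurIPS}, 2019.
\bibitem[Degenne and Serr\'e(2026)]{DS26} R. Degenne and G. Serr\'e. The optimal rates of sequential testing and bandit identification. arXiv:2612.05673, 2026.
\bibitem[Garivier and Kaufmann(2016)]{GK16} A. Garivier and E. Kaufmann. Optimal best arm identification with fixed confidence. \emph{COLT}, 2016.
\bibitem[Karthik et al.(2024)]{KTMT24} P. N. Karthik, V. Y. F. Tan, A. Mukherjee and A. Tajer. Optimal best arm identification with fixed confidence in restless bandits. \emph{IEEE Trans. Inform. Theory}, 2024. arXiv:2310.13393.
\bibitem[Kaufmann and Koolen(2021)]{KK21} E. Kaufmann and W. M. Koolen. Mixture martingales revisited with applications to sequential tests and confidence intervals. \emph{JMLR} 22, 2021.
\bibitem[Keener(1984)]{Ke84} R. Keener. Second order efficiency in the sequential design of experiments. \emph{Ann. Statist.} 12, 1984.
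\bibitem[Lalley and Lorden(1986)]{LL86} S. P. Lalley and G. Lorden. A control problem arising in the sequential design of experiments. \emph{Ann. Probab.} 14, 1986.
\bibitem[Leroux(1992)]{Le92} B. G. Leroux. Maximum-likelihood estimation for hidden Markov models. \emph{Stochastic Process. Appl.} 40, 1992.
\bibitem[Miller(1961)]{Mi61} H. D. Miller. A convexity property in the theory of random variables defined on a finite Markov chain. \emph{Ann. Math. Statist.} 32, 1961.
\bibitem[Moulos(2019)]{M19} V. Moulos. Optimal best Markovian arm identification with fixed confidence. \emph{NeurIPS}, 2019. arXiv:1912.00636.
\bibitem[Moulos(2020)]{M20} V. Moulos. Finite-time analysis of round-robin Kullback--Leibler upper confidence bounds for optimal adaptive allocation with multiple plays and Markovian rewards. arXiv:2001.11201, 2020.
\bibitem[Poiani et al.(2025)]{PBC25} R. Poiani, M. Bernasconi and A. Celli. Non-asymptotic analysis of (Sticky) Track-and-Stop. arXiv:2505.22475, 2025.
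\bibitem[Pollak(1978)]{Po78} M. Pollak. Optimality and almost optimality of mixture stopping rules. \emph{Ann. Statist.} 6, 1978.
\bibitem[Pollak and Siegmund(1975)]{PS75} M. Pollak and D. Siegmund. Approximations to the expected sample size of certain sequential tests. \emph{Ann. Statist.} 3, 1975.
\bibitem[Rissanen(1986)]{Ri86} J. Rissanen. Stochastic complexity and modeling. \emph{Ann. Statist.} 14, 1986.
\bibitem[Sethi et al.(2026)]{S26} A. Sethi, K. S. Sagar, S. Agrawal, D. Basu and P. N. Karthik. Asymptotically optimal sequential testing with Markovian data. arXiv:2602.17587, 2026.
\bibitem[Woodroofe(1982)]{Wo82} M. Woodroofe. \emph{Nonlinear Renewal Theory in Sequential Analysis}. SIAM, 1982.
\end{thebibliography}

\appendix

\section{Lower Bound for Exponential Families}\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix a compact interval $I\subset\cM$ with $B\subset(\operatorname{int}I)^K$. A \emph{history} lists the pulls, the hidden states and the decision of a run that stops. There are countably many histories. Let $p_\bmu$ be their probabilities under $\bmu$. Let $p'_\bla$ be their probabilities when the transition matrices are those of $\bla$ and the initial states are uniform on $S_0$. The total mass of $p'_\bla$ is at most one.

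By~\eqref{eq:Q}, $p'_\bla\le Cp_\bla$ for $\bla\in I^K$. Therefore
\begin{equation}\label{eq:A1}
p'_\bla(\hat a=a)\le C\delta\quad\text{if }\bla\in I^K\text{ and }\lambda_b\ge\lambda_a\text{ for some }b\ne a.
\end{equation}
For $\bla\in\Omega$ this follows from correctness. Any other such $\bla$ is a limit of points of $I^K\cap(\Omega\setminus\Omega_a)$, and we use Fatou's lemma and the continuity of $p'_\bla$ in $\bla$.

For $\bmu\in B$ and $\bla\in I^K$ we have $\log(p_\bmu/p'_\bla)\le\Lambda_\tau(\bmu,\bla)+K\log|S|$. Put $n=\E_\bmu[N(\tau)]$. By~\eqref{eq:llr}, Lemma~\ref{lem:fam}(d) and optional stopping,
\begin{equation}\label{eq:A2}
\E_\bmu\log\frac{p_\bmu}{p'_\bla}\le\sum_in_id(\mu_i,\lambda_i)+C.
\end{equation}
For any sub-probability $r$ and any function $\psi\ge0$ on histories, Jensen's inequality applied to $r(1+\psi)/p_\bmu$ gives
\begin{equation}\label{eq:A3}
\E_\bmu\log\frac{p_\bmu}{r}\ge\E_\bmu\log(1+\psi)-\log\Big(1+\sum r\psi\Big).
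\end{equation}
By Lemma~\ref{lem:w}(b), $\E_\bmu[\tau]\ge T^*(\bmu)\min_{b\ne a}g_b(\bmu,n)$. So it suffices to bound each $g_b(\bmu,n)$ from below. Let $\bla^b$ be $\bmu$ with coordinates $a$ and $b$ replaced by their pooled mean for the weights $n$. Then $\sum_in_id(\mu_i,\lambda_i^b)=g_b(\bmu,n)$.

\emph{Part (a).} Take $r=p'_{\bla^b}$ and $\psi=\mathbf 1\{\hat a=a\}/\delta$. Then \eqref{eq:A1}--\eqref{eq:A3} give $g_b(\bmu,n)\ge(1-\delta)L-C\ge L-C-1$.

\emph{Part (b).} The set is empty if $x>L+\frac12\log L$. So we may assume $x\le L+\frac12\log L$ and, after enlarging $C$, that $L$ is large. We need only consider $\bmu$ with $\E_\bmu[\tau]\le2T^*(\bmu)L$.

Let $r_b$ be the average of $p'_\bla$ over $\bla$ uniform on $\{\bla\in I^K:\lambda_a=\lambda_b\}$. Inside this $(K-1)$-dimensional set, the cube of side $L^{-1/2}$ centered at $\bla^b$ has probability at least $cL^{-(K-1)/2}$. Restrict the average to this cube, and apply Jensen's inequality and~\eqref{eq:A2}. In the Taylor expansion around $\bla^b$ the linear terms average to zero, and the remainder is at most $C\E_\bmu[\tau]/L\le C$. Thus
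\begin{equation}\label{eq:A4}
\E_\bmu\log\frac{p_\bmu}{r_b}\le g_b(\bmu,n)+\frac{K-1}2\log L+C.
\end{equation}

Let $n_0=\lceil\epsilon L\rceil$ and $\cE=\{\hat a=a,\ \min_iN_i(\tau)\ge n_0\}$. Given $i$, form $\bla$ from $\bmu$ by moving $\mu_i$ to $\min I$ if $i=a$, and to $\max I$ otherwise. Then $p_\bmu\le e^{C(1+N_i(\tau))}p'_\bla$. By~\eqref{eq:A1}, $\P_\bmu(\hat a=a,N_i(\tau)<n_0)\le Ce^{Cn_0}\delta$. Hence $\P_\bmu(\cE^c)\le C\sqrt\delta$ if $\epsilon$ is a small enough constant.

Let $\tilde\mu_i$ be the average of $Y^i_1,\dots,Y^i_{n_0}$. On $\cE$ the vector $\tilde\bmu$ is a function of the history, and $\E_\bmu|\tilde\bmu-\bmu|^2\le C/L$ by Lemma~\ref{lem:fam}(d). Put
\[
u=L+\tfrac K2\log L-x\in[0,CL],\qquad\psi_\bmu=\mathbf 1_\cE\exp\big(u-L|\tilde\bmu-\bmu|^2\big).
\]
Neither $r_b$ nor $\cE$ depends on $\bmu$. So a Gaussian integral and~\eqref{eq:A1} give
\[
\int_{\R^K}\sum r_b\psi_\bmu\,d\bmu=e^u(\pi/L)^{K/2}\,r_b(\cE)\le Ce^{-x}.
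\]
Outside a set of measure $Ce^{-x}$ we therefore have $\sum r_b\psi_\bmu\le1$ for all $b\ne a$. For such $\bmu$, \eqref{eq:A3} yields
\[
\E_\bmu\log\frac{p_\bmu}{r_b}\ge u\,\P_\bmu(\cE)-L\,\E_\bmu|\tilde\bmu-\bmu|^2-\log2\ge u-C.
\]
With~\eqref{eq:A4} this gives $g_b(\bmu,n)\ge L+\frac12\log L-x-C$. Shifting $x$ by a constant and enlarging $C$ proves (b).

Finally, fix $\delta_k\to0$, and enclose the set in (b) for $\delta_k$ in a measurable set $E_{k,x}$ of measure at most $Ce^{-x}$. Any $\bmu\in B$ at which the limit superior is $-\infty$ lies in $\liminf_kE_{k,x}$ for every $x$. By Fatou's lemma these $\bmu$ form a null set. Countably many boxes cover $\Omega$.
\end{proof}

\section{Properties of the Exponential Family}\label{app:fam}

\begin{proof}[Proof of Lemma~\ref{lem:fam}]
(a) This follows the computation of \citet{M19}. Analyticity holds because the Perron--Frobenius eigenvalue is simple. With $\zeta_\theta=\partial_\theta\log v_\theta$, the score of a possible transition is
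\[
s_\theta(x,y)=\partial_\theta\log P_\theta(x,y)=f(y)-\dot A(\theta)+\zeta_\theta(y)-\zeta_\theta(x).
\]
Differentiating $\sum_yP_\theta(x,y)=1$ twice gives $\sum_yP_\theta s_\theta=0$ and $\sum_yP_\theta(s_\theta^2+\dot s_\theta)=0$. Averaging over $x\sim\pi_\theta$ gives $\dot A=\mu$ and $\ddot A=\sum_{x,y}\pi_\theta(x)P_\theta(x,y)s_\theta(x,y)^2$.

If $\ddot A(\theta_0)=0$, then $f(y)=\dot A(\theta_0)+\zeta_{\theta_0}(x)-\zeta_{\theta_0}(y)$ whenever $P(x,y)>0$. Every chain in the family would then have mean $\dot A(\theta_0)$, which we excluded. The formula for $d$ follows from~\eqref{eq:exp}, since the eigenvector terms cancel by stationarity.

(b) We have $|A(\theta)|\le|\theta|\max|f|$. If $P(x,y)>0$, then $P_\theta(x,y)\le1$ gives $v_\theta(y)/v_\theta(x)\le e^{2|\theta|\max|f|}/P(x,y)$. Any state can be reached from any other in fewer than $|S|$ such steps.

(c) Let $I'\subset\cM$ be a compact interval containing the closed $\epsilon$-neighborhood of $I$. Since $\partial_yd(x,y)=\theta'(y)(y-x)$, we have $d(x,y)\ge c(x-y)^2$ for $y\in I'$ and $d(x,y)\ge c\epsilon^2$ for $y\notin I'$. As $\cM$ is bounded, the first bound follows. The second follows from $0\le d(x\pm\epsilon,y)\le d(x,y)\mp\epsilon\theta(y)+C$.

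(d) Let $M_i(t)$ be the sum of the scores $s_{\theta(\mu_i)}$ over the first $N_i(t)$ transitions of arm $i$. The scores have conditional mean zero, and the $\zeta$ terms telescope.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:w}]
(a) We have $d(\mu,\lambda)=d(\mu,\bar x)+d(\bar x,\lambda)+(\mu-\bar x)(\theta(\bar x)-\theta(\lambda))$. So the left side minus the right side equals $w_a(\mu_a-\bar x)(\theta(\lambda_b)-\theta(\lambda_a))\ge0$.

(b) The closure in $\cM^K$ of the set of alternatives is $\bigcup_{b\ne a}\{\lambda_a\le\lambda_b\}$. With (a), this gives the formula for $G$. The minimum $\min_bg_b$ is positive exactly when all weights are positive. At a maximizer all the $g_b$ are equal: otherwise we could slightly lower a weight $w_b$ for which $g_b$ exceeds the minimum, and then rescale.

Let $k_b(s)$ be the value of $g_b$ at $w_a=1$, $w_b=s$. Then $k_b'(s)=d(\mu_b,\bar x)>0$. Also $k_b''(s)<0$, because $\bar x>\mu_b$ has negative derivative in $s$. So $k_b$ has an inverse $s_b(y)$ on an open interval with left endpoint $0$. This inverse is jointly analytic in $(y,\bmu)$, and $s_b''>0$. A maximizer has $w_b/w_a=s_b(y)$ for all $b$, where $y$ maximizes $y/(1+\sum_bs_b(y))$ over an open interval. Hence
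\[
\sum_{b\ne a}\big(y\,s_b'(y)-s_b(y)\big)=1.
\]
The left side has derivative $y\sum_bs_b''(y)>0$. So $y$ is unique, and it is analytic in $\bmu$ by the implicit function theorem.

(c) Fix the other coordinates. Then $m_b$ is analytic in $\mu_b\in(\inf\cM,\mu_a)$. It is not constant, since $\mu_b<m_b<\mu_a$ on this whole interval. So its derivatives cannot all vanish at one point.
\end{proof}

\section{Concentration at Balanced Times}\label{app:conc}

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
No constant in this proof depends on $\bla$. Since $Z_b(t)\le Ct$ when $\hmu(t)\in B$, the claim is trivial for bounded $n$. So let $n$ be large.

Cut each side of $B$ into $\lceil\sqrt n\rceil$ equal parts, and call the centers of the resulting cells grid points. Suppose that the event occurs at time $t$, and let $\bnu$ be the center of a cell containing $\hmu=\hmu(t)$. Then $\sum_iN_id(\hat\mu_i,\nu_i)\le C$. Since $t$ is balanced, $N_i\ge cn$ for all $i$.

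Let $\xi$ be $\hmu$ with coordinates $a$ and $b$ replaced by their pooled mean for the weights $N(t)$. The coordinates of $\xi$ lie in a fixed compact subset of $\cM$. By~\eqref{eq:llr}, Lemma~\ref{lem:w}(a) and Lemma~\ref{lem:fam}(c),
\begin{align*}
\Lambda_t(\bnu,\bla)&\ge Z_b(t)+\sum_iN_id(\xi_i,\lambda_i)-C\sum_i\big(1+|\theta(\lambda_i)|\big)\\
&\ge Z_b(t)+\sum_i(cn-C)\,d(\xi_i,\lambda_i)-C\ \ge\ Z_b(t)+cn|\xi-\bla|^2-C.
\end{align*}
This step absorbs the possibly unbounded eigenvector ratios, and it is why $P$ need only be irreducible.

Because $t$ is balanced, $|\xi_b-m_b(\hmu)|\le Cn^{-1/2}$. Also $|\hmu-\bnu|\le Cn^{-1/2}$, and $m_b$ and $F$ are Lipschitz on $B$. Using $(u+v)^2\ge u^2/2-v^2$, we get $\Lambda_t(\bnu,\bla)\ge z+cnV(\bnu)-C$, where
\[
V(\bnu)=F(\bnu)^2+(m_b(\bnu)-\lambda_b)^2+\sum_{i\ne a,b}(\nu_i-\lambda_i)^2.
\]
By Ville's inequality for each grid point, the probability is at most $Ce^{-z}\sum_\bnu e^{-cnV(\bnu)}$.

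If real numbers $u_1,u_2,\dots$ are $c'n^{-1/2}$-separated, then $\sum_re^{-cnu_r^2}\le C$. In case (a), one of the functions $m_b-\lambda_b$ and $F$ has $\nu_b$-derivative bounded away from zero on $B$. So with the other coordinates fixed, summing over $\nu_b$ contributes a factor $C$. Summing next over each $\nu_i$ with $i\ne a,b$ contributes a factor $C$. The remaining coordinate $\nu_a$ takes $\lceil\sqrt n\rceil$ values. In case (b), $V(\bnu)\ge|\bnu-\bmu^0|^2$, so the whole sum is bounded.
\end{proof}

\section{Upper Bound for Exponential Families}\label{app:upper}

We let the sampling rule, which does not depend on $\delta$, run forever. Fix $\bmu\in\Omega_a$. For each $b\ne a$ fix a chart $j(b)$ as in~\eqref{eq:cover}. Fix a closed ball around $\bmu$ inside all their boxes, and $\kappa>0$ such that all $w^*_i\ge2\kappa$ on this ball. Let $\epsilon\in(0,1)$ be smaller than its radius. Constants written $C$ do not depend on $\epsilon$, while $C_\epsilon$ and $c_\epsilon$ may. Put $\hat w(t)=w^*(\hmu(t))$ and
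\[
\Delta(t)=\max_{0\le s\le t}\big\{|M(t)-M(s)|-\epsilon(t-s)\big\}\ge0.
\]
Azuma's inequality and a union bound over $t-s$ give $\P_\bmu(\Delta(t)>x)\le C_\epsilon e^{-c_\epsilon x}$, uniformly in $t$. So the next lemma says that the tracking error is of constant order.

\begin{lemma}\label{lem:track}
For $\epsilon$ small enough there is a random time $T$, with finite mean and not depending on $\delta$, such that every $t\ge T$ is balanced and satisfies
\[
|\hmu(t)-\bmu|\le\epsilon,\qquad\min_iN_i(t)\ge\kappa t,\qquad|N(t)-t\hat w(t)|\le C(1+\Delta(t)).
\]
\end{lemma}

\begin{proof}
If some $N_i(t)\le\sqrt{t/2}$, then every pull chosen at a time $s\in[t/2,t)$ is forced and goes to an arm with count at most $\sqrt{t/2}$. There can be at most $K(\sqrt{t/2}+1)$ such pulls. So $\min_iN_i(t)>\sqrt{t/2}$ once $t$ exceeds a constant depending on $K$. Let $T_0$ be the first time from which $|\hmu(t)-\bmu|\le\epsilon$ holds forever. Lemma~\ref{lem:fam}(d) and Azuma's inequality, applied to each chain separately, give $\P_\bmu(T_0>t)\le C_\epsilon e^{-c_\epsilon\sqrt t}$.

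Let $T_1=C(T_0+1)$, with $C$ so large that $T_0+\sqrt t+1\le\kappa t$ and $K\le\kappa t/2$ for $t\ge T_1$. Take $t\ge T_1$ and an arm $i$ with $N_i(t)>t\hat w_i(t)$. Let $s<t$ be the last time at which $i$ was chosen. Then $s\ge N_i(s)=N_i(t)-1>T_0+\sqrt t$, so that pull was not forced. The numbers $s\hat w_l(s)-N_l(s)$ sum to zero, and arm $i$ had the largest one. Hence $N_i(s)\le s\hat w_i(s)$, and
\begin{equation}\label{eq:D1}
N_i(t)-t\hat w_i(t)\le1+s\hat w_i(s)-t\hat w_i(t)\le1+Ct|\hmu(t)-\hmu(s)|-2\kappa(t-s).
\end{equation}
The right side is at most $1+C\epsilon t$. The coordinates of $N(t)-t\hat w(t)$ sum to zero, so $N_l(t)\ge2\kappa t-K(1+C\epsilon t)\ge\kappa t$ for all $l$ if $\epsilon$ is small.

Now put $E_l(t)=N_l(t)(\hat\mu_l(t)-\mu_l)$. The identity
\[
N_l(t)\big(\hat\mu_l(t)-\hat\mu_l(s)\big)=E_l(t)-E_l(s)-\big(N_l(t)-N_l(s)\big)\big(\hat\mu_l(s)-\mu_l\big)
\]
gives
\[
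t|\hmu(t)-\hmu(s)|\le C\big(1+|M(t)-M(s)|+\epsilon(t-s)\big)\le C\big(1+\Delta(t)+2\epsilon(t-s)\big).
\]
For small $\epsilon$, the right side of~\eqref{eq:D1} is therefore at most $C(1+\Delta(t))$. Using the zero sum again, $|N(t)-t\hat w(t)|\le C(1+\Delta(t))$ for all $t\ge T_1$. Let $T\ge T_1$ be the first time from which this bound stays below $\sqrt t$. The tail bounds on $T_0$ and $\Delta(t)$ show that $\E_\bmu[T]<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(a)]
\emph{Correctness.} Under $\bla\in\Omega$, an error requires that some chart $j$ with $\lambda_{a_j}<\lambda_{b_j}$ accepts. If it accepts at time $t$, then $D_jt\ge\beta_j(t)\ge L/2$. So $t\in[n,2n)$ for a power of two $n>L/(4D_j)$. Apply Theorem~\ref{thm:conc}(a) with $z=L-\frac12\log L+\log n+H_j$. The probability that chart $j$ ever accepts is at most
\[
\sum_{n=2^r>L/(4D_j)}C_j\,\delta\,e^{-H_j}\sqrt{L/n}\le7C_j\sqrt{D_j}\,e^{-H_j}\delta\le2^{-j}\delta .
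\]
Summing over $j$ shows that the strategy is $\delta$-correct.

\emph{Linearization.} Write $w=w^*(\bmu)$, $G=G(\bmu)$, $\beta=L+\frac12\log L$ and
\[
W(t)=Gt+\sum_i\frac{\partial_iG(\bmu)}{w_i}M_i(t).
\]
Increase $T$ so that $T\ge\max_bj(b)$, and let $t\ge T$. The function $g_b$ is homogeneous and Lipschitz in the weights, so Lemmas~\ref{lem:w}(b) and~\ref{lem:track} give $Z_b(t)\ge tG(\hmu(t))-C(1+\Delta(t))$. Since $|tw_i-N_i(t)|\le C(1+\Delta(t)+t|\hmu(t)-\bmu|)$, we also have
\[
\big|t(\hat\mu_i(t)-\mu_i)-M_i(t)/w_i\big|\le C\big(1+\Delta(t)+t|\hmu(t)-\bmu|^2\big).
\]
Moreover $t|\hmu(t)-\bmu|^2\le C(1+|M(t)|^2/t)$ and $|F_{j(b)}(\hmu(t))|\le C|\hmu(t)-\bmu|$. Taylor's formula for $G$ now yields, for all $b\ne a$ and $t\ge T$,
\begin{equation}\label{eq:D2}
Z_b(t)-\beta_{j(b)}(t)\ge W(t)-\beta-\log(t/L)-C\big(1+\Delta(t)+|M(t)|^2/t\big).
\end{equation}

\emph{First passage.} Let $C_0$ bound the absolute increments of $W$, and let $\sigma=\inf\{t:W(t)\ge\beta\}$. Then $\sigma\ge L/C_0$. Optional stopping gives
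\[
\E_\bmu[\sigma]\le(\beta+C_0)/G,\qquad\E_\bmu|M(\sigma)|^2\le C\,\E_\bmu[\sigma].
\]
So $R=|M(\sigma)|^2/\sigma+\sigma/L$ satisfies $\E_\bmu[R]\le C$. We claim that
\[
U=\sup_{s\ge0}\big\{|M(s)-M(\sigma)|-\epsilon|s-\sigma|\big\}\quad\text{satisfies}\quad\E_\bmu[U]\le C_\epsilon .
\]
For the supremum over $s\ge\sigma$, apply Azuma's inequality after the stopping time $\sigma$.

For $s=\sigma-k$ with $k\ge1$, let $\sigma_k=\inf\{t\ge0:W(t)\ge\beta-C_0k\}$. If $\sigma\ge k$, then $\sigma_k\le\sigma-k$. Optional stopping gives $\E_\bmu[\sigma-\sigma_k]\le C_0(k+1)/G$. The event $\{\sigma_k\le s<\sigma\}$ is determined at time $s$. So Azuma's inequality, applied conditionally at time $s$, gives
\begin{align*}
&\E_\bmu\big[(|M(\sigma)-M(\sigma-k)|-\epsilon k)_+;\ \sigma\ge k\big]\\
&\qquad\le\sum_{s\ge0}\E_\bmu\big[\mathbf 1\{\sigma_k\le s<\sigma\}\,(|M(s+k)-M(s)|-\epsilon k)_+\big]\le C(k+1)\,k\,e^{-c_\epsilon k}.
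\end{align*}
Summing over $k$ proves the claim.

\emph{Conclusion.} At $t=\sigma+r$ with $r\ge0$, we have $|M(t)-M(\sigma)|\le\min\{U+\epsilon r,Ct\}$. Hence
\begin{align*}
W(t)&\ge\beta+Gr-C(U+\epsilon r), & \Delta(t)&\le2U+2\epsilon r,\\
|M(t)|^2/t&\le2R+C(U+\epsilon r), & \log(t/L)&\le R+\log(1+r)\le R+\epsilon r+C_\epsilon .
\end{align*}
So the right side of~\eqref{eq:D2} is at least $(G-C\epsilon)r-C_\epsilon(1+R+U)$. Fix $\epsilon$ so small that $C\epsilon\le G/2$. Then $\tau\le T+\sigma+C_\epsilon(1+R+U)$, and therefore $\E_\bmu[\tau]\le T^*(\bmu)\beta+C(\bmu)$. In particular the strategy is $\delta$-PC.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(b)]
Let $\bmu^0$ be interior to a box $B\subset\Omega_a$. Run the strategy of part (a) at level $\delta/2$. In addition, stop and output $a$ at any balanced time with $\hmu(t)\in B$ and
\[
\min_{b\ne a}Z_b(t)\ge L+\log(t/L)+H+t|\hmu(t)-\bmu^0|^2,
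\]
where $H\ge0$ is a constant. The right side is at least $L/2$, so this requires $t\ge cL$. By Theorem~\ref{thm:conc}(b), the added rule errs with probability at most $\sum_{n=2^r\ge cL}C\delta e^{-H}L/n$. This is at most $\delta/2$ if $H$ is large. At $\bmu=\bmu^0$, inequality~\eqref{eq:D2} holds for the new threshold with $\beta=L$, and the rest of the proof is unchanged.
\end{proof}

\section{General Families}\label{app:gen}

Let $\cY=f(S)$. For any stochastic matrix $Q$ on $S$ and any word $y_{0:n}\in\cY^{n+1}$, put
\[
\Gamma_Q(y_{0:n})=-\log\max_{x:f(x)=y_0}\P_Q(Y_{1:n}=y_{1:n}\mid X_0=x)\in[0,\infty].
\]
We write $\Gamma_\lambda$ when $Q=P_\lambda$. The Markov property gives
\begin{equation}\label{eq:super}
\Gamma_Q(y_{0:n+m})\ge\Gamma_Q(y_{0:n})+\Gamma_Q(y_{n:n+m}).
\end{equation}
So $\chi_\theta(Q)=\lim_n\frac1n\E\,\Gamma_Q(Y_{0:n})\in[0,\infty]$ exists, where $Y$ is the stationary reward process of $\theta$. It is finite for $Q=P_\lambda$, because of the common zero pattern. By Kingman's theorem, $\Gamma_\lambda(Y_{0:n})/n\to\chi_\theta(P_\lambda)$ almost surely. As $\pi_\theta>0$, this holds from every initial state.

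From any positive initial distribution, $-\log\P_\lambda(y_{0:n})=\Gamma_\lambda(y_{0:n})+O(1)$. Therefore $h_\theta=\chi_\theta(P_\theta)$ is the entropy rate of the rewards, and $D_f(\theta\|\lambda)=\chi_\theta(P_\lambda)-h_\theta$. If $q_\theta$ and $q_\lambda$ are positive, then also
\begin{equation}\label{eq:as}
\frac1n\log\frac{\P_\theta(Y_{0:n})}{\P_\lambda(Y_{0:n})}\to D_f(\theta\|\lambda)\qquad\P_\theta\text{-almost surely}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:genlower}]
Fix $0<T<T_f(\bth)$. For each $u\in\R^K_{\ge0}$ with $\sum_iu_i\le T$, some $\bla\in\Alt(\bth)$ has $\sum_iu_iD_f(\theta_i\|\lambda_i)<1$. By compactness there are $\epsilon>0$ and a finite set $\mathcal L\subset\Alt(\bth)$ such that, for every such $u$, some $\bla\in\mathcal L$ makes this sum at most $1-2\epsilon$.

By~\eqref{eq:as}, the following holds on an event of $\P_\bth$-probability $1-o(1)$. At every time $t\le TL$, some $\bla\in\mathcal L$ makes the likelihood ratio of $\bth$ to $\bla$, for the observed rewards, at most $e^{(1-\epsilon)L}$. Changing measure on $\{\tau\le TL,\hat a=a^*(\bth)\}$ gives
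\[
\P_\bth(\tau\le TL)\le o(1)+\delta+|\mathcal L|\,e^{(1-\epsilon)L}\delta\to0.\qedhere
\]
\end{proof}

For the upper bound we use empirical distributions of words. Let $\nu$ be a distribution on $\cY^{k+1}$, and let $h(\nu)$ be the conditional entropy of the last letter given the first $k$. For $w\in\R_{\ge0}^K$ define
\begin{gather*}
J_k(\nu,\lambda)=\frac1k\sum_z\nu(z)\min\{\Gamma_\lambda(z),k^2\}-h(\nu),\\
\Psi_k^a(\bnu,w)=\inf_{\bla\in\bTh:\,a^*(\bla)\ne a}\ \sum_iw_iJ_k(\nu_i,\lambda_i).
\end{gather*}
Note that $|J_k|\le Ck$. Let $\nu_i^k$ be the stationary law of $Y^i_{0:k}$ under $\theta_i$.

\begin{lemma}\label{lem:minimax}
For $\bth\in\bTh$ and $w\in\Sigma_K$,
\[
\liminf_{k\to\infty}\Psi_k^{a^*(\bth)}(\bnu^k,w)\ge\inf_{\bla\in\Alt(\bth)}\sum_iw_iD_f(\theta_i\|\lambda_i).
\]
\end{lemma}

\begin{proof}
Choose $\bla^k$ within $1/k$ of the infimum that defines $\Psi_k^{a^*(\bth)}$. Pass to a subsequence that realizes the limit inferior and along which each $P_{\lambda^k_i}$ converges to a stochastic matrix $Q_i$. It suffices to show, for each $i$, that $\liminf_kJ_k(\nu_i^k,\lambda_i^k)\ge\limsup_kD_f(\theta_i\|\lambda_i^k)$. We drop the index $i$.

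Fix integers $r,u\ge1$. For $k\ge u$, \eqref{eq:super} gives
\[
\min\{\Gamma_{\lambda^k}(y_{0:k}),k^2\}\ge\sum_{0\le j<\lfloor k/r\rfloor}\min\{\Gamma_{\lambda^k}(y_{jr:(j+1)r}),u\}.
\]
Each term on the right is continuous in the transition matrix, and $h(\nu^k)\to h_\theta$. So $\liminf_kJ_k(\nu^k,\lambda^k)\ge\frac1r\E\min\{\Gamma_Q(Y_{0:r}),u\}-h_\theta$. Letting $u\to\infty$ and then $r\to\infty$ gives the lower bound $\chi_\theta(Q)-h_\theta$.

On the other hand, for each $\epsilon>0$ we eventually have $P_{\lambda^k}\ge e^{-\epsilon}Q$ entrywise. Then $\chi_\theta(P_{\lambda^k})\le\chi_\theta(Q)+\epsilon$. Hence $\limsup_kD_f(\theta\|\lambda^k)\le\chi_\theta(Q)-h_\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genupper}]
\emph{The strategy.} We make attempts with parameters $\ell=L+1,L+2,\dots$ until one of them outputs an arm. In an attempt, let $k=\lceil\sqrt{\log\ell}\rceil$ and $n_0=\lceil\sqrt\ell\rceil$, so that $|\cY|^{k+1}=\ell^{o(1)}$. To \emph{read $n$ words} from an arm means to pull it $n+k$ times and record the empirical distribution of the $n$ overlapping words of length $k+1$. An attempt has two stages.
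\begin{enumerate}
\item Read $n_0$ words from each arm, obtaining $\tilde\bnu$. Let $(a,w)$ maximize $\Psi^a_k(\tilde\bnu,w)$ over arms $a$ and $w\in\Sigma_K$, and let $\gamma$ be the maximum. If $\gamma<2/k$, the attempt fails.
\item Read $n_i=\lceil w_i\ell/(\gamma-1/k)\rceil+n_0$ new words from each arm $i$, obtaining $\hat\bnu$. Output $a$ if
\[
\Psi_k^a(\hat\bnu,n)\ge\ell+\sum_i\log\Big(|\cY|^k(n_i+1)^{|\cY|^{k+1}}\Big).
\]
Otherwise the attempt fails.
\end{enumerate}
An attempt uses at most $Ck\ell$ pulls.

\emph{Correctness.} Read $n$ words from an arm with parameter $\lambda$, started in any state. A reward sequence $y$ has probability at most $e^{-\Gamma_\lambda(y)}$. Applying~\eqref{eq:super} to each residue class modulo $k$ gives $\Gamma_\lambda(y)\ge\frac1k\sum_{j<n}\Gamma_\lambda(y_{j:j+k})$.

At most $|\cY|^ke^{nh(\nu)}$ sequences have empirical distribution $\nu$. Indeed, each has probability $|\cY|^{-k}e^{-nh(\nu)}$ under the order-$k$ chain with uniform start and the transitions of $\nu$. Hence $\P_\lambda(\hat\nu=\nu)\le|\cY|^ke^{-nJ_k(\nu,\lambda)}$.

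Given the past, including the hidden states, the arms are independent in stage 2. Each $\hat\nu_i$ takes at most $(n_i+1)^{|\cY|^{k+1}}$ values. By a union bound, an attempt errs with probability at most $e^{-\ell}$. These bounds sum to less than $\delta$.

\emph{Sample complexity.} Let $T_f(\bth)<\infty$. From any starting state, reading $n$ words gives $\E_\bth(\hat\nu_i(z)-\nu_i^k(z))^2\le Ck/n$ for each word $z$. To see this, subtract from $\mathbf 1\{Y_{j:j+k}=z\}$ its conditional mean given $X_j$. The differences are orthogonal at lags $k$ and larger. The conditional means are a $[0,1]$-valued function of $X_j$, so by the Poisson equation their centered sum has second moment at most $Cn$.

By Markov's inequality, with conditional probability at least $1-\ell^{-1/8+o(1)}$, all the $\tilde\nu_i$ and $\hat\nu_i$ are within $\ell^{-1/8}$ of $\nu_i^k$ in total variation. On this event, the corresponding values of $J_k$ differ by at most $\ell^{-1/8+o(1)}$, uniformly in $\lambda$. Lemma~\ref{lem:minimax} then gives $\gamma\ge1/T_f(\bth)-o(1)$. So the attempt reaches stage 2 and uses at most $(T_f(\bth)+o(1))\ell$ pulls. Since $\gamma\le Ck$, also
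\[
\Psi_k^a(\hat\bnu,n)\ge\frac{\gamma\ell}{\gamma-1/k}-\ell^{7/8+o(1)}\ge\ell+\frac{c\,\ell}{k^2}-\ell^{7/8+o(1)}.
\]
For large $\ell$ this exceeds the threshold, which is $\ell+\ell^{o(1)}$.

Thus for large $\ell$, with conditional probability at least $1-\ell^{-1/9}$, an attempt outputs an arm within $(T_f(\bth)+o(1))\ell$ pulls. It follows that $\E_\bth[\tau_\delta]<\infty$ for every $\delta$, and that as $\delta\to0$,
\[
\E_\bth[\tau_\delta]\le(T_f(\bth)+o(1))L+C\sum_{j\ge1}L^{-j/9}(L+j)\sqrt{\log(L+j)}=(T_f(\bth)+o(1))L .
\]

\emph{Injective rewards.} Here $D_f=D$, so $T_f=T^*$. If $T^*(\bth)$ were infinite, there would be $\bla^k\in\Alt(\bth)$ with $D(\theta_i\|\lambda_i^k)\to0$ for all $i$. Pinsker's inequality would give $P_{\lambda_i^k}\to P_{\theta_i}$, and irreducibility would give $\mu(\lambda^k_i)\to\mu(\theta_i)$. This contradicts $a^*(\bla^k)\ne a^*(\bth)$.
\end{proof}

\end{document}
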